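\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE Giant components of the partial duplication random graph with edge deletion}
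\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the random graph in which vertices are copied at rate 1, a copy inherits each edge of its parent with probability $p$, and edges are lost at rate $\delta>0$. We determine the phase transition of its connected components, which occurs at $\delta_c=p-p\log\frac1p$. For $\delta<\delta_c$, the relative sizes of the components converge almost surely to a random partition of unity. For $\delta>\delta_c$, even the largest component has polynomially small relative size. In the critical graph with $n$ vertices, the $i$th largest component holds a fraction asymptotic to $\Xi_i/\log\log n$ of the edges and of the non-isolated vertices, where $\Xi_i>0$ is random. The same variables govern the birth of the giant components: for $\delta=\delta_c-\eps$, their relative sizes behave like $\Xi_i/(2\log\frac1\eps)$. The transition is therefore continuous, but steeper than any power.
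\end{abstract}

\noindent\emph{AMS subject classification.} 05C80 (Primary), 60K35, 60J80 (Secondary).\\
\emph{Keywords and phrases.} Random graph; duplication; giant component; critical behavior.

\section{Introduction}
Random graphs which grow by copying vertices are a standard description of protein interaction networks; see e.g.\ \cite{Bhan} and \cite{Chung}. When a gene is duplicated, the new protein keeps some interactions of the old one, and later mutations remove interactions again. As for any network model, two questions come first: what are the degrees, and is there a giant component?

Much is known about the first question. In the partial duplication model, a copy inherits each edge with probability $p$. \cite{HP16} showed that almost all vertices are isolated iff $pe^p\le1$. \cite{Jordan} and \cite{JTS} found a power law among the non-isolated vertices for $p<1/e$, and \cite{BL} found log-normal degrees for large $p$. \cite{Dey} obtained degree distributions and local limits when a copy may also be joined to its parent. Deletion of edges at rate $\delta$ was introduced by \cite{HP19}, who determined the frequency of isolated vertices and the growth of stars and cliques; see also \cite{LRZ}.

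Without loss of edges, the second question is trivial, since the non-isolated descendants of a connected graph stay connected. With loss of edges, the graph can break apart. For related duplication models, large components have been studied by heuristics and simulation (see \citealp{IKMY} and \citealp{Bor25,Bor26}), but we know of no rigorous result on them for the model of \cite{HP19}. The usual tools are not available. Near the transition, the graph has many short cycles and diverging degrees, so its neighborhoods do not resemble branching processes. Moreover, components split but never merge.

In this paper, we answer the second question for all $p$ and $\delta$. We locate the transition (Theorem~\ref{T1}) and find the exact asymptotics of the largest components at the critical point and as the giant components emerge (Theorem~\ref{T2}). The proofs follow the line of descent of a typical edge. The logarithms of the degrees of its endpoints move like a planar random walk, reflected in a quadrant. If the walk hits the corner, the edge is isolated and its descendants are cut off for good. In Section~\ref{S3} we prove a converse: while the walk stays away from the corner, the line of descent leaves behind connections which last forever. In Section~\ref{S4} we treat the critical walk, which avoids the corner up to time $t$ with probability of order $1/\log t$, and turn this estimate into an almost sure limit theorem for the graph.

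\section{Model and main results}

\begin{definition}[Partial duplication with edge deletion]
Let $p\in(0,1)$, $\delta\geq0$, and let $G_0=(V_0,E_0)$ be a finite simple graph with $E_0\neq\emptyset$. The Markov process $PD(p,\delta)=(G_t)_{t\ge0}$, $G_t=(V_t,E_t)$, has the following transitions:
\begin{itemize}
\item[--] Each vertex is copied at rate 1. The copy is joined to each neighbor of its parent independently with probability $p$.
\item[--] Each edge is deleted at rate $\delta$.
\end{itemize}
We use the following notation.
\begin{enumerate}
\item $\cS:=\{E_t\ne\emptyset\text{ for all }t\}$ is the event of \emph{survival}, and $V_t^+$ is the set of non-isolated vertices of $G_t$.
\item $\Theta_1(t)\ge\Theta_2(t)\ge\cdots$ are the ranked values of $|E(\cC)|/|E_t|$, where $\cC$ runs through the components of $G_t$ which contain an edge. Likewise, $\Theta^V_1(t)\ge\Theta^V_2(t)\ge\cdots$ are the ranked values of $|V(\cC)|/|V_t^+|$. Both sequences are padded with zeros.
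\item $\lambda:=2p-\delta$, \quad $\delta_c:=p-p\log\frac1p$, \quad $\eps:=\delta_c-\delta$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:model}
\begin{enumerate}
\item The process $e^{-\lambda t}|E_t|$ is a non-negative martingale, so the edges die out if $\delta\ge2p$. For $\delta<2p$ we have $\Pw(\cS)>0$; see Lemma~\ref{lem:edges}.
\item All values of $\delta$ can be coupled. Run $PD(p,0)$ and give every edge a Poisson process of marks (time, height) of unit intensity. At a mark of height at most $\delta$, remove the edge and all its later offspring. The resulting graph is decreasing in $\delta$.
\item \cite{HP19} copy each vertex at rate $(|V_t|+1)/|V_t|$. Their process is the $h$-transform of ours by $e^{-t}|V_t|/|V_0|$, a uniformly integrable martingale with a strictly positive limit. The two laws are thus equivalent, with a density which does not depend on $\delta$. We prove all limits almost surely or in probability in the above coupling, so our theorems hold for both versions.
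\end{enumerate}
\end{remark}

\begin{theorem}[Phase transition]\label{T1}
Let $p\in(0,1)$ and $0<\delta<2p$.
\begin{enumerate}
\item If $\delta<\delta_c$, then almost surely on $\cS$ the limits $\Theta_i(\infty):=\lim_{t\to\infty}\Theta_i(t)$ exist and
\[\sum_{i\ge1}\Theta_i(\infty)=1.\]
Moreover, for every $a<1$,
\[\lim_{k\to\infty}\liminf_{t\to\infty}\Pw\big(\Theta^V_1(t)+\dots+\Theta^V_k(t)>a\mid\cS\big)=1.\]
\item If $\delta>\delta_c$, there is $\kappa>0$ such that, on $\cS$, $e^{\kappa t}\Theta_1(t)\to0$ almost surely and $e^{\kappa t}\Theta^V_1(t)\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}[Interpretations]
\begin{enumerate}
\item We have $\delta_c>0$ iff $p>1/e$. So for $p<1/e$, where the model without deletion is known to be scale-free, any positive deletion rate shatters the graph.
\item The giant component need not be unique. For every $i$, with positive probability $G_1$ contains $i$ isolated edges whose descendants all survive, and then $\Theta_i(\infty)>0$ in case~1.
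\item The number of vertices $n=|V_t|$ is of order $e^t$. Thus case 2 says that $\Theta_1=o(n^{-\kappa})$. We do not identify the best $\kappa$. In the next theorem, $\log t\sim\log\log n$.
\end{enumerate}
\end{remark}

\noindent We next describe the critical graph and the emergence of the giant components.

\begin{theorem}[Critical behavior]\label{T2}
Let $p\in(1/e,1)$. There are finite random variables $\Xi_1\ge\Xi_2\ge\cdots$, which are functions of $PD(p,\delta_c)$ and are all strictly positive almost surely on $\cS$, such that the following holds.
\begin{enumerate}
\item If $\delta=\delta_c$, then on $\cS$, for every $i$,
\[\log t\cdot\Theta_i(t)\xrightarrow{t\to\infty}\Xi_i\ \text{ almost surely},\qquad
\log t\cdot\Theta^V_i(t)\xrightarrow{t\to\infty}\Xi_i\ \text{ in probability}.\]
\item Let $\delta=\delta_c-\eps$, and let $\eps\downarrow0$ and $t\to\infty$ in any way, where $t=\infty$ is allowed. Then, with both sides conditioned on survival,
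\[\big(\log(t\wedge\eps^{-2})\cdot\Theta_i(t)\big)_{i\ge1}\Longrightarrow(\Xi_i)_{i\ge1}\]
in finite-dimensional distributions. In particular, $2\log\frac1\eps\cdot\Theta_i(\infty)\Rightarrow\Xi_i$.
\end{enumerate}
\end{theorem}

\begin{remark}[Interpretation]
Together, the theorems show that for $\delta>0$ giant components exist iff $\delta<\delta_c$. At distance $\eps$ from the critical point, the giant component has relative size of order $\eps$ in the Erd\H os--R\'enyi graph. Its relative size is smaller than any power of $\eps$ in uniformly grown graphs \citep{BJR} and in the mutation-driven protein network of \cite{KKKR}. Here it is larger than any power of $\eps$. Accordingly, the largest critical component misses being giant only by a factor $\log\log n$.
\end{remark}

\begin{remark}[Connection to previous work]
The line $\delta=\delta_c$ appears in Theorem~1 of \cite{HP19}, where it separates two formulas for the decay of the expected frequency of non-isolated vertices. (On the line itself, the asymptotics stated there need an additional factor of order $t^{-1/2}$; see \eqref{eq:w}.) The degree of \emph{one} endpoint of a typical edge is the degree-weighted chain of \cite{Jordan} and \cite{BL}, for which criteria of recurrence and transience are given in these papers.

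We also borrow several techniques. The change of measure in Section~\ref{ss:spine} follows \cite{LPP}. The count of pairs in Lemma~\ref{lem:path} is modelled on the treatment of cliques in \cite{HP16,HP19}. Selecting one surviving line, as in Section~\ref{ss:vert}, is an idea of \cite{Geiger}. The test functions in Lemma~\ref{lem:avoid} are of the type introduced by \cite{Lamperti}; see \cite{CMW} for reflected walks in a quadrant.
\end{remark}

\section{Proof of Theorem 1}\label{S3}
Throughout, $0<\delta<2p$ and $(\cF_t)$ is the natural filtration. The constants $c,C>0$ may change from line to line. For $\delta\le\delta_c$, those in Sections~\ref{ss:mass}--\ref{ss:vert} do not depend on $\delta$. An edge is \emph{isolated} if both its endpoints have degree 1.

\subsection{The mass of a component}\label{ss:mass}
If $v'$ is a copy of $v$, we call $v$ the parent of $v'$, and $\{v,w\}$ the parent of the inherited edge $\{v',w\}$. For $s\le t$, each vertex and edge of $G_t$ has a unique \emph{ancestor} in $G_s$, possibly itself. We use two consequences of the definition repeatedly.
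\begin{itemize}
\item[--] The ancestor map $G_t\to G_s$ is a graph homomorphism. Hence each component of $G_t$ descends from a single component of $G_s$, and disconnected vertices stay disconnected.
\item[--] The descendants of a subgraph $H\subseteq G_s$ form a $PD(p,\delta)$ started in $H$. Given $\cF_s$, these processes are independent for vertex-disjoint subgraphs.
\end{itemize}

\begin{lemma}[Number of edges]\label{lem:edges}
Let $U_t:=e^{-2\lambda t}\sum_{v\in V_t}\deg(v)^2$. Then $\E[U_t]\le Ce^{-ct}$, and $e^{ct}U_t\to0$ almost surely. The limit $W:=\lim_te^{-\lambda t}|E_t|$ satisfies $\E[(W-e^{-\lambda t}|E_t|)^2]\le Ce^{-ct}$, and $\{W>0\}=\cS$ almost surely.
\end{lemma}

\begin{proof}
The process $P_t:=\sum_v\deg(v)(\deg(v)-1)$ has drift $(2\lambda-2p+p^2)P_t+4p|E_t|$. So $e^{(c-2\lambda)t}(P_t+C|E_t|)$ is a supermartingale if $c<\lambda\wedge(2p-p^2)$ and $C$ is large. This gives the claims on $U$. The martingale $e^{-\lambda t}|E_t|$ has predictable quadratic variation growing at rate at most $CU_t$, which gives the $\mathcal L^2$-bound. In particular $\Pw(W>0)>0$ when starting from a single edge. Hence $\Pw(W>0\mid\cF_t)\ge c$ on $\{E_t\neq\emptyset\}$, and L\'evy's 0-1 law concludes.
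\end{proof}

A \emph{ray} is a family $(e_t)_{t\ge0}$ with $e_t\in E_t$ such that $e_s$ is the ancestor of $e_t$ for $s\le t$. We identify $A\subseteq E_s$ with the set of rays with $e_s\in A$, and a component with its edge set. The limits
\[\mu(A):=\lim_{t\to\infty}e^{-\lambda t}\,|\{e\in E_t:e\text{ descends from }A\}|\]
are consistent, so they define a random measure $\mu$ on rays, of total mass $W$. It satisfies $\E[\mu(e)\mid\cF_s]=e^{-\lambda s}$ for $e\in E_s$. Let $\mu_1(t)\ge\mu_2(t)\ge\cdots$ be the ranked masses of the components of $G_t$, and let $m_i(t):=e^{-\lambda t}|E_t|\Theta_i(t)$. Since components only split, $\bar\mu_k(t):=\mu_1(t)+\dots+\mu_k(t)$ is non-increasing in $t$. Thus all limits $\mu_i(\infty)$ exist.

Let $\xi$ be a square integrable functional of a process started from a single edge. For $e\in E_s$, let $\xi(e)$ be $e^{-\lambda s}$ times its value on the descendants of $e$. Only edges with a common endpoint are correlated. So for disjoint $\cF_s$-measurable sets $A_j\subseteq E_s$,
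\begin{equation}\label{eq:var}
\sum_j\Var\Big[\sum_{e\in A_j}\xi(e)\Bigm|\cF_s\Big]\le\Var[\xi]\cdot U_s.
\end{equation}
Taking $\xi=W$, and noting that $\E[\sum_{e\in E_t}\mu(e)^2]\le Ce^{-\lambda t}$, we obtain
\begin{equation}\label{eq:mum}
\E\big[\sup_i|\mu_i(t)-m_i(t)|\bigm|\cF_t\big]\le C\sqrt{U_t},\qquad
\E\big[\max_{e\in E_t}\mu(e)\big]\le Ce^{-\lambda t/2}.
\end{equation}
If $\xi$ is centered, $s\ge3$ and $s':=s\log s$, then \eqref{eq:var} and Cauchy--Schwarz give
\begin{equation}\label{eq:l1}
\E\Big[\sum_{e\in E_s}\Big|\sum_{e'\in E_{s'}\text{ descending from }e}\xi(e')\Big|\Big]
\le\big(\E|E_s|\cdot\Var[\xi]\cdot\E[U_{s'}]\big)^{1/2}\le C\sqrt{\Var[\xi]}\,e^{-s}.
\end{equation}

\begin{lemma}[From masses to sizes]\label{lem:transfer}
Let $a(t)\geq0$ be continuous and $O(e^{\kappa t})$ for a sufficiently small $\kappa>0$. If $a(t)\mu_i(t)\to Z$ almost surely and $\sup_ta(t)\mu_i(t)$ is integrable, then $a(t)m_i(t)\to Z$ almost surely.
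\end{lemma}

\begin{proof}
For rational $t\ge n$, \eqref{eq:mum} gives $a(t)m_i(t)\le\E[\sup_{r\ge n}a(r)\mu_i(r)\mid\cF_t]+Ca(t)\sqrt{U_t}$. Let $t\to\infty$ and then $n\to\infty$. The lower bound is analogous, and $m_i$ is right-continuous.
\end{proof}

\subsection{A typical ray}\label{ss:spine}
Define a probability measure on pairs (graph process, ray) by $\Q(\cB):=\E[\mu(\cB)]/|E_0|$. We write $\Q[\cdot]$ for its expectation, and under $\Q$ we include the ray in the filtration. Write $e_t=\{u_t,v_t\}$, where $u_t$ descends from $u_0$, and set
\[X_t:=\deg_{G_t}(u_t),\qquad Y_t:=\deg_{G_t}(v_t),\qquad M_t:=X_t\vee Y_t.\]
For a function $\Phi$ of $(G_r,e_r)_{r\le t}$, conditioning on $\cF_t$ gives
\begin{equation}\label{eq:many}
\E\Big[\sum_{e_t\in E_t}\Phi\Big]=|E_0|e^{\lambda t}\,\Q[\Phi].
\end{equation}

\begin{lemma}[Dynamics under $\Q$]\label{lem:spine}
Under $\Q$, the graph has the same \emph{ordinary} transitions as under $\Pw$, except that $e_t$ is never deleted. These do not move the ray. In addition, \emph{$u$-steps} occur at rate $p$. At such a step $u_t$ is copied, the copy inherits $e_t$ surely and each other edge with probability $p$, and the ray moves to the copy of $e_t$. Symmetrically, \emph{$v$-steps} occur at rate $p$.
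\end{lemma}

\begin{proof}
In the sum \eqref{eq:many}, the marked edge is never deleted, and whenever it is copied the mark may stay or move. So the weight of a trajectory is the product of its jump rates, times $\exp(-\int_0^t(q(G_r)+\lambda)dr)$, where $q$ is the total jump rate under $\Pw$. Now $q+\lambda=q-\delta+2p$ is the total jump rate of the dynamics described.
\end{proof}

In particular, under $\Q$ the descendants of $e_s$, together with the ray, are independent of $\cF_s$ and distributed as under $\Q$ started from a single edge. Each of $X$ and $Y$ is an $(\cF_t)$-Markov chain with generator
\[\cA f(x)=p(x+1)\big(f(x+1)-f(x)\big)+\delta(x-1)\big(f(x-1)-f(x)\big)+p\,\E[f(B_x)-f(x)],\]
where $B_x\sim1+\mathrm{Bin}(x-1,p)$. Note that $\E[1/B_x]\le1/(px)$. Let
\[S_t:=(p-\delta)t-\log\tfrac1p\cdot|\{u\text{-steps up to time }t\}|.\]
Then $\Q[e^{\theta S_t}]=e^{t\psi(\theta)}$, where $\psi(\theta):=\theta(p-\delta)+p(p^\theta-1)$ is strictly convex with $\psi'(0)=\eps$. For fixed $\theta\in[-1,1]$, direct computation gives
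\begin{equation}\label{eq:power}
\cA x^\theta=x^\theta(\psi(\theta)+o(1))\ \text{ as }x\to\infty,\qquad \cA x^{-1}\le x^{-1}\ \text{ for all }x.
\end{equation}
A non-degenerate centered random walk with finite variance stays below $y\ge0$ for $n$ steps with probability at most $C(1+y)/\sqrt n$ \citep{Kozlov}. Since $S$ increases with $\eps$, this implies
\begin{equation}\label{eq:koz}
\Q\big(\sup\nolimits_{r\le t}S_r\le y\big)\le C(1+y)/\sqrt t\qquad(\eps\ge0,\ y\ge0,\ t\ge1).
\end{equation}

Let $\cO^v$ consist of all ordinary copies of the current vertex $v_r$, made at any time $r$, and their descendants. Define $\cO^u$ in the same way. Let $X'_t\le X_t-1$ be the number of neighbors of $u_t$ in $\cO^v$, and $Y'_t\le Y_t-1$ the number of neighbors of $v_t$ in $\cO^u$.

\begin{lemma}[Lower bounds for the degrees]\label{lem:geo}
The processes $X'$ and $Y'$ are independent and have the same law. Given $S$, the variable $X'_t$ is geometric on $\N_0$ with mean $J_t:=p\int_0^te^{S_t-S_r}dr$. If $\eps\ge0$, then for $t\ge1$ and $y\ge0$,
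\begin{equation}\label{eq:small}
\Q(J_t\le e^y)+\Q(X'_t\le e^y)\le C\frac{1+y}{\sqrt t},\qquad \Q(X'_t\le e^{\eps t/2})\le Ce^{-c\eps^2t}.
\end{equation}
\end{lemma}

\begin{proof}
The process $X'$ is determined by the $u$-steps, the family trees in $\cO^v$, and the inheritance coins and deletion clocks of edges between $\cO^v$ and the vertices $u_r$. None of these enters $Y'$, whence independence.

Given $S$, the process $X'$ has immigration at rate $p$, births and deaths at individual rates $p$ and $\delta$, and is thinned with retention probability $p$ at each $u$-step. Fix $z\in[0,1]$. Let $1-\phi(r)$ be the generating function, at $1-z$, of the progeny at time $t$ of one individual present at time $r$. Then $\phi(t)=z$, $-\phi'=(p-\delta)\phi-p\phi^2$ between steps, and $\phi(r-)=p\phi(r)$ at steps. Hence
\[\phi(r)=\frac{ze^{S_t-S_r}}{1+zp\int_r^te^{S_t-S_y}dy},\qquad \Q[(1-z)^{X'_t}\mid S]=\exp\Big(-p\int_0^t\phi(r)dr\Big)=\frac1{1+zJ_t}.\]
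So $X'_t$ is geometric, and $\Q(X'_t\le e^y\mid S)\le1\wedge(2e^y/J_t)$.

By time reversal, $J_t$ has the law of $p\int_0^te^{S_r}dr$. As $S$ increases at speed at most 1, this integral is at least $c\exp(\sup_{r\le t}S_r)$ whenever the supremum exceeds 1. Both probabilities in the first claim of \eqref{eq:small} are therefore at most $\Q[1\wedge C\exp(y-\sup_{r\le t}S_r)]$, and \eqref{eq:koz} applies. For $y=\eps t/2$ and $\theta\in(0,1]$, this expectation is at most $C\exp(t(\theta\eps/2+\psi(-\theta)))$. Take $\theta$ to be a small multiple of $\eps$.
\end{proof}

\subsection{Connections which last forever}\label{ss:last}
In this subsection $\delta\le\delta_c$. Write $x\approx y$ if the vertices $x$ and $y$ are connected in $G_t$ at all times at which both exist. This is an equivalence relation. Although every edge is eventually deleted, it is not trivial, because $\delta_c=p(1+\log p)<p^2$.

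\begin{lemma}[Long paths can last]\label{lem:path}
Let $G_0$ be a path $(x_0,\dots,x_k)$, with $k$ so large that $\beta:=(k-1)p^2-k\delta>0$. With positive probability the path \emph{lasts}, i.e.\ every $G_t$ contains a path $(x_0,y_1,\dots,y_{k-1},x_k)$ in which $y_i$ descends from $x_i$.
\end{lemma}

\begin{proof}
Let $N_t$ be the number of such paths, so $\E[N_t]=e^{\beta t}$. For $I\subseteq I_0:=\{1,\dots,k-1\}$, let $n_I(t)$ be the expected number of ordered pairs of such paths whose inner vertices agree exactly at the positions in $I$. Then $n_{I_0}(t)=e^{\beta t}$.

Let $I\ne I_0$. The two paths of a pair of type $I$ share at most $|I|$ edges, so together they have at least $2k-|I|$ edges. They have $2(k-1)-|I|$ inner vertices, and copying one of them creates a new pair of type $I$ with probability at most $p^2$. In addition, a pair of type $I\cup\{i\}$ creates pairs of type $I$ at mean rate $2p^2$. Thus
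\[n_I'\le\big(2\beta-|I|(p^2-\delta)\big)n_I+2p^2\sum_{i\in I_0\setminus I}n_{I\cup\{i\}}.\]
By downward induction, $e^{-2\beta t}n_I(t)$ decays exponentially for $I\neq\emptyset$ and is bounded for $I=\emptyset$. Hence $\Pw(N_t>0)\ge\E[N_t]^2/\E[N_t^2]\ge c$, and these events decrease in $t$.
\end{proof}

\begin{lemma}\label{lem:persist}
\begin{enumerate}
\item If $G_0$ is a single edge $\{x,y\}$, then $\Pw(x\approx y)\ge c$.
\item Let $G_0$ consist of two vertices $x,x'$ and $D$ common neighbors. With probability at least $1-C(1+D)^{-c}$, the vertices $x$ and $x'$ are connected at all times by a path which uses no descendant of $x'$ other than $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity we may take $\delta=\delta_c$. Fix $m$ such that Lemma~\ref{lem:path} applies to all $k\ge2m$.

1. With positive probability, $G_1$ contains a path $(x,y_1,x_1,\dots,y_m,x_m,y)$ through copies $x_i$ of $x$ and $y_i$ of $y$. It then lasts with positive probability.

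2. For $j\in\N_0$, let $\cT_j$ consist of the birth times and the family trees of the copies of $x$ made during $(j,j+1]$. Say that a common neighbor $y$ \emph{succeeds in round $j$} if $G_{j+1}$ contains the path $(x,y_1,x_1,\dots,x_{m-1},y_m,x')$ and this path lasts. Here $x_i$ and $y_i$ are the $i$th copies of $x$ and $y$ made during $(j,j+1]$.

Given $(\cT_j)_{j\ge0}$, different neighbors succeed independently. Success in round $j$ requires $\{x,y\}$ and $\{x',y\}$ to be present at time $j$. Its conditional probability is therefore $e^{-2\delta j}q_j$, where $q_j$ is a function of $\cT_j$, and the $q_j$ are i.i.d.\ with positive mean. Choose $\rho>0$ with $\Pw(q_0\ge\rho)\ge\rho$. As $\delta<1$, the probability of no success in the first $\ell$ rounds is at most $(1-\rho)^\ell+\exp(-\rho De^{-2\ell})$. Take $\ell=\lfloor\frac14\log(1+D)\rfloor$.
\end{proof}

The \emph{hub} $h(e)$ of $e\in E_t$ is its endpoint of larger degree in $G_t$, with ties broken by a fixed rule. For $t-s\in\N\cup\{\infty\}$, let $\cH_{s,t}$ be the set of rays with
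\[h(e_j)\approx h(e_{j+1})\quad\text{for all }j\in(s+\N_0)\cap[s,t).\]
For such a ray, $e_r$ lies in the component of $h(e_s)$ in $G_r$, for every finite $r\in[s,t]$. To show that this is typical, we view the vertices $(u_t)$ and $(v_t)$ as the two rails of a ladder.

\begin{proposition}[The ladder]\label{prop:ladder}
For all $j\ge0$ and $D\ge1$,
\begin{equation}\label{eq:ladder}
\Q\big(M_j\ge D,\ M_{j+1}\ge D,\ h(e_j)\not\approx h(e_{j+1})\big)\le CD^{-c}.
\end{equation}
Consequently, for $\eps>0$ and $s\geq1$,
\begin{equation}\label{eq:Hinf}
\Q(\cH_{s,\infty}^c)\le C\eps^{-2}e^{-c\eps^2s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell:=\lceil\frac12\log D\rceil$.

\emph{Rails.} After a $u$-step at time $r$, the vertices $x=u_{r-}$ and $x'=u_r$ have $X_r-1$ common neighbors besides $v_r$. The ray never visits these neighbors, $x$, or their later descendants. So the part of the graph used in Lemma~\ref{lem:persist}.2 evolves as under $\Pw$, and $\Q(u_{r-}\not\approx u_r\mid\cF_r)\le CX_r^{-c}$, where we may assume $c\le1$. By \eqref{eq:power}, $e^{-r}/X_r$ is a supermartingale. Using Jensen's inequality and $\E[1/B_x]\le1/(px)$, the expected number of $u$-steps in $(j,j+\ell+1]$ with $u_{r-}\not\approx u_r$, given $\cF_j$, is at most
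\[C\int_j^{j+\ell+1}\Q[1/X_r\mid\cF_j]^c\,dr\le C(e^\ell/X_j)^c.\]
The same holds for $v$-steps, and with $j+1$ in place of $j$. So on $\{M_j,M_{j+1}\ge D\}$, up to probability $CD^{-c}$, each of $h(e_j)$ and $h(e_{j+1})$ is equivalent to all later vertices of its own rail up to time $j+\ell+1$.

\emph{Rungs.} Call $i\in\{j+1,\dots,j+\ell\}$ a candidate if, during $(i,i+1]$, a $u$-step and a $v$-step occur and the edge $\{u_i,v_i\}$ is not deleted. These events are independent and have probability at least $c$. For a candidate $i$, consider the descendants of the subgraph $\{u_i,v_i\}$ of $G_{i+1}$. For different candidates, these processes are vertex-disjoint, and they are not visited by the ray. Given the set of candidates, they are thus independent and evolve as under $\Pw$. By Lemma~\ref{lem:persist}.1, we have $u_i\approx v_i$ for some $i$, up to probability $(1-c)^\ell\le D^{-c}$.

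A rung and the two rails give $h(e_j)\approx h(e_{j+1})$, which proves \eqref{eq:ladder}. For \eqref{eq:Hinf}, take $D=e^{\eps j/2}$, use \eqref{eq:small} and sum over $j$.
\end{proof}

\subsection{Non-isolated vertices}\label{ss:vert}
Start from a single edge $\{u,v\}$. Let $N_t$ be the number of non-isolated descendants of $u$ at time $t$, and let $n(t):=\E[N_t]$. Such a descendant $a$ has exactly one incident edge for which $X'_t=0$. It is found by going through the family tree of $v$ and moving to a new copy whenever that copy has a descendant adjacent to $a$. We call it the \emph{canonical edge} of $a$. By \eqref{eq:many},
\begin{equation}\label{eq:nw}
w(t):=e^{-\lambda t}n(t)=\Q[1/X_t]=\Q(X'_t=0)=\Q[1/(1+J_t)].
\end{equation}
Since $J_t$ is stochastically increasing, $w$ is non-increasing.

\begin{lemma}\label{lem:vert}
We have $\E[N_t^2]\le Cn(t)^2$. Moreover, for every initial graph,
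\[\lim_{b\downarrow0}\limsup_{t\to\infty}\Pw\big(|V_t^+|<b\,n(t),\ \cS\big)=0.\]
\end{lemma}

\begin{proof}
Condition on the family tree of $u$. Take two descendants $a,a'$ at time $t$ whose lines separate at time $s$. Consider a vertex which, at some time $t-\tau\ge s$, is adjacent to the ancestors of both. Let $q(\tau)$, $q'(\tau)$ and $\rho(\tau)$ be the probabilities that its descendants at time $t$ include a neighbor of $a$, a neighbor of $a'$, and neighbors of both. Between births on the two lines,
\[\dot q=(p-\delta)q-pq^2,\qquad\dot\rho\le(p^2-2\delta)\rho+2pqq',\]
and $q'$ solves the same equation as $q$. At a birth on one of the lines, including the one at time $s$, $\rho$ and one of $q,q'$ are multiplied by $p$. So $g:=\rho/(qq')$ is continuous with $g(0)=1$. Since $gq\le1$ and $gq'\le1$,
\[\dot g\le(p^2-2p)g+pg(q+q')+2p\le p(4-g).\]
Hence $\rho\le4qq'$.

Now let $q,q',\rho$ be the values just before the separation, and let $d$ be the degree of the common ancestor at that time. Its neighbors act independently. The probability that both $a$ and $a'$ are non-isolated is thus at most $d(d-1)qq'+d\rho\le4d^2qq'$, and also at most $1\wedge dq\wedge dq'$. So it is at most
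\[4(1\wedge dq)(1\wedge dq')\le C\big(1-(1-q)^d\big)\big(1-(1-q')^d\big).\]

Let $f_{t-s}(d)$ be the expected number of non-isolated descendants, after time $t-s$, of a vertex of degree $d$. As a mixture of functions $1-(1-q)^d$, it is increasing and concave on $[0,\infty)$ and vanishes at $0$. Put $F:=f_{t-s}/n(t)$, and let $\langle\varphi\rangle_s$ be the expected sum of $\varphi(\deg x)$ over the descendants $x$ of $u$ at time $s$. Then $\langle F\rangle_s=1$. Summing over pairs $a,a'$, and using that the two subtrees are independent, we find
\[\E[N_t^2]\le n(t)+Cn(t)^2\int_0^t\langle F^2\rangle_s\,ds.\]
Let $a_k:=\langle d^k\rangle_s$ and $d_0:=a_2/a_1$. Then $a_1=e^{\lambda s}$, and $a_2/a_1^2\le Ce^{-cs}$ by Lemma~\ref{lem:edges}. Concavity gives
\[F(d)\ge F(d_0)\Big(\frac d{d_0}-\frac{d^2}{4d_0^2}\Big),\qquad F(d)^2\le F(d_0)F(d)+F(d_0)^2\frac{d^2}{d_0^2}.\]
The first inequality yields $F(d_0)\le\frac43a_2/a_1^2$, and then the second yields $\langle F^2\rangle_s\le Ce^{-cs}$. Finally, Cauchy--Schwarz at $s=t$ gives $n(t)\ge a_1^2/a_2\ge c$. This proves the first claim.

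By Paley--Zygmund, $\Pw(N_t\ge n(t)/2)\ge c$. Also $n(t-s)\ge e^{-\lambda s}n(t)$. So if $G_s$ contains $k$ disjoint edges, then $\Pw(|V_t^+|<e^{-\lambda s}n(t)/2\mid\cF_s)\le(1-c)^k$ for all $t\ge s$. The maximal degree of $G_s$ is at most $e^{\lambda s}\sqrt{U_s}$, so we can take $k\ge e^{-\lambda s}|E_s|/(2\sqrt{U_s})$. This tends to infinity on $\cS$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
1. At any time $t\ge s$, the rays in $\cH_{s,\infty}$ lie in at most $|V_s|$ components. Hence $\sum_i\mu_i(\infty)\ge\mu(\cH_{s,\infty})$. By \eqref{eq:Hinf}, the right hand side tends to $W$ in $\mathcal L^1$, so $\sum_i\mu_i(\infty)=W$. Lemma~\ref{lem:transfer} with $a\equiv1$ gives $\Theta_i(t)\to\mu_i(\infty)/W$ almost surely on $\cS$.

For the vertices, start first from a single edge. Say that a $v$-step at time $r$ \emph{fails} if the event of Lemma~\ref{lem:persist}.2 does not occur for $v_{r-}$, $v_r$ and their $Y'_r$ common neighbors in $\cO^u$. Let $\pi_s$ be the $\Q$-probability that some step after time $s$ fails. As in the proof of Proposition~\ref{prop:ladder}, and by \eqref{eq:small},
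\[\pi_s\le C\int_s^\infty\Q[(1+Y'_r)^{-c}]\,dr\xrightarrow{s\to\infty}0.\]
Failures are determined by the $v$-steps, the family trees in $\cO^u$ and of the vertices left behind by $v$-steps, and the coins and clocks of edges with an endpoint in $\cO^u$. They are therefore independent of $X'$. If no step after time $s$ fails, then $u_t$ is connected to $v_s$ in $G_t$. We count vertices by their canonical edges. By \eqref{eq:many}, the expected number of non-isolated descendants of $u$ which are not connected to $V_s$ in $G_t$ is at most $e^{\lambda t}\Q(X'_t=0)\pi_s=n(t)\pi_s$.

For general $G_0$, sum over the initial edges and their endpoints. The expected number of vertices in $V_t^+$ outside the at most $|V_s|$ components which meet $V_s$ is then at most $2|E_0|n(t)\pi_s$. Markov's inequality and Lemma~\ref{lem:vert} give the claim.

\medskip\noindent
2. As $\eps<0$, there is $\theta\in(0,1)$ with $\psi(\theta)<0$. By \eqref{eq:power}, $L_t:=X_t^\theta+Y_t^\theta$ has drift at most $-cL_t+C$. So $\sup_t\Q[L_t]<\infty$, and $\Q[L_{t+1}\mid\cF_t]\le aL_t+b$ for some $a<1$ and $b<\infty$. On $\{L_t\le2b/(1-a)\}$, the edge of the ray becomes isolated during $[t,t+1)$ with probability at least $c$, since it suffices to delete boundedly many edges. Otherwise, $aL_t+b\le\frac{1+a}2L_t$. For small $\beta>0$, both cases give
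\[\Q\big[1+\beta L_{t+1};\ e_r\text{ is not isolated for any }r\in[t,t+1)\bigm|\cF_t\big]\le(1-c)(1+\beta L_t).\]
Define
\[\cN_{s,t}:=\{\text{rays such that }e_r\text{ is not isolated for any }r\in[s,t)\}.\]
Then $\Q(\cN_{t/2,t})\le Ce^{-ct}$. Since a component descends from a single component at each earlier time,
\begin{equation}\label{eq:dich}
\text{a component of }G_t\text{ is contained in }\cN_{s,t}\text{ or descends from a single edge of }G_s.
\end{equation}
With \eqref{eq:mum}, we obtain $\E[\mu_1(t)]\le Ce^{-ct}$. As $\mu_1$ is non-increasing, for small $\kappa$ the process $e^{\kappa t}\mu_1(t)$ tends to 0 almost surely and has an integrable supremum. Lemma~\ref{lem:transfer} gives the claim on $\Theta_1$. Finally, $\sup_t\Q[X_t^\theta]<\infty$ implies $w(t)\ge c$. The claim on $\Theta_1^V$ follows from $\Theta^V_1(t)\le2\Theta_1(t)|E_t|/|V_t^+|$ and Lemma~\ref{lem:vert}.\qed

\section{Proof of Theorem 2}\label{S4}
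We estimate the probability of avoiding isolation in Section~\ref{ss:avoid}, transfer the estimate to $\mu$ in Section~\ref{ss:quenched}, and prove the theorem in Section~\ref{ss:T2}. From now on, $p>1/e$ and $0\le\eps\le\eps_0$ for a small $\eps_0<\delta_c$. Constants do not depend on $\eps$, and the times $r,s,t,T$ in the statements exceed a large constant. Set
\[\eta_t:=\frac{\log\log t}{\log t},\qquad T_\eps:=\lceil\eps^{-2}\log^4\tfrac1\eps\rceil,\qquad T_0:=\infty.\]
Then $\eps^2t\le C\log^4t$ for $t\le T_\eps$, while \eqref{eq:Hinf} gives
\begin{equation}\label{eq:after}
\Q(\cH^c_{T_\eps,\infty})\le C\eps\qquad(\eps>0).
\end{equation}

\subsection{Avoiding isolation}\label{ss:avoid}
The process $R_t:=1+\log^2X_t+\log^2Y_t$ behaves like the squared radius of a planar random walk.

\begin{lemma}\label{lem:avoid}
Start the dynamics of Lemma~\ref{lem:spine} from any graph with a marked edge. With constants independent of this initial state,
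\begin{equation}\label{eq:ER}
\Q[R_T]\le C(R_0+T+\eps^2T^2),
\end{equation}
and for $T\le T_\eps$,
\begin{equation}\label{eq:avoid}
\Q(\cN_{0,T})\le\frac{\log R_0}{\log T}+C\eta_T,\qquad
\Q(\cN_{0,T})\ge\frac{\log R_0}{\log T}-C\eta_T\ \text{ if }R_0\le T.
\end{equation}
\end{lemma}

\begin{proof}
\emph{One coordinate.} Let $\sigma^2:=p\log^2\frac1p$ and $\zeta_x:=\log(B_x/(px))$. Binomial concentration gives $\E|\zeta_x|^k=O(x^{-k/2})$ for each $k$. Jensen's inequality, applied to $B_x$ and to $1/B_x$, gives $0\le\E[\zeta_x]\le C/x$. We have
\[\cA\log x-\eps=p\big((x+1)\log(1+\tfrac1x)-1\big)+\delta\big(1+(x-1)\log(1-\tfrac1x)\big)+p\,\E[\zeta_x],\]
with $0\log0=0$. All three terms lie in $[0,C/x]$, and the first is at least $c/x$. So
\begin{equation}\label{eq:Alog}
c/x\le\cA\log x-\eps\le C/x,\qquad\text{and hence}\qquad\cA\log^2x=\sigma^2+2\eps\log x+O(x^{-1/2}).
\end{equation}
For small $\eps_0$ we have $\psi(-\frac12)\ge c$. By \eqref{eq:power} and \eqref{eq:Alog}, the function $b(x):=\log x+\beta x^{-1/2}$ then satisfies $\cA b(x)\ge cx^{-1/2}$ for all $x$, if $\beta>0$ is small. Hence there are constants $A_1,A_2$ such that $\varphi^\pm(x):=\log^2x\pm A_1b(x)+A_2\ge1$ and
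\[\cA\varphi^+(x)\ge\sigma^2,\qquad\cA\varphi^-(x)\le\sigma^2+2\eps\log x.\]

\emph{Both coordinates.} Let $\cG$ be the generator of the marked graph, and let $R^\pm:=\varphi^\pm(X)+\varphi^\pm(Y)=R+O(\sqrt R)$. Then
\begin{equation}\label{eq:GR}
\cG R^+\ge2\sigma^2,\qquad\cG R^-\le2\sigma^2+C\eps\sqrt{R^-}.
\end{equation}
The last term is at most $R^-/T+C\eps^2T$, so Gronwall's lemma gives \eqref{eq:ER}.

Upward jumps of $R$ are bounded. Ordinary transitions change $X$ at rate $O(X)$, and change $\varphi^\pm(X)$ by $O((1+\log X)/X)$. A $u$-step changes $R^\pm$ by $2(\log p+\zeta_X)\log X+O(1+\zeta_X^2)$. The same holds for $Y$. Summed over all transitions with their rates, $(\Delta R^\pm)^2$ therefore gives $4\sigma^2R+O(\sqrt R)$, and $|\Delta R^\pm|^3$ gives $O(R^{3/2})$. For large $R$, a jump with $|\Delta R^\pm|>R^\pm/2$ requires a step from a degree $x\ge e^{c\sqrt R}$ with $B_x\le px/2$. Its rate is smaller than any power of $R$. Suppose that $|f^{(k)}(y)|\le Cy^{-k}$ for $k=1,2,3$ and $1\le y\le R^\pm+C$. Then Taylor's formula yields
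\[\cG f(R^\pm)=f'(R^\pm)(\cG R^\pm-2\sigma^2)+2\sigma^2\big(f'(R^\pm)+R^\pm f''(R^\pm)\big)+O(R^{-3/2}).\]
Note that $f'(y)+yf''(y)$ vanishes for $f=\log$, and equals $a^2y^{a-1}$ for $f(y)=y^a$. Set
\[f_+(y):=\log y+y^{-1/4},\qquad f_-(y):=\log y-y^{-1/4}-A_3\eps\sqrt y,\qquad N:=T/\log^6T.\]
As $\eps^2N\le C/\log^2T$, we have $0\le f_-'(y)\le2/y$ for $1\le y\le CN$. By \eqref{eq:GR}, for large constants $A_3$ and $y_0$,
\[\cG f_+(R^+)\ge0\ \text{ if }R>y_0,\qquad\cG f_-(R^-)\le0\ \text{ if }y_0<R<N.\]
Moreover $f_+(R^+)=\log R+O(1)$, and $f_-(R^-)=\log R+O(1)$ if $R\le N+C$. Let $\tau$ and $\tau_N$ be the hitting times of $\{R\le y_0\}$ and $\{R\ge N\}$.

\emph{Lower bound.} Let $N':=T\log^4T$, so that $\Q[R_T]\le CN'$. Optional stopping and the inequality $\log y\le\log N'+y/N'$ give
\[\log R_0-C\le\Q[\log R_T;\tau>T]\le\Q(\tau>T)\log N'+C.\]
Since $\{\tau>T\}\subseteq\cN_{0,T}$, the lower bound follows.

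\emph{Upper bound.} It is trivial if $R_0\ge N$. Otherwise, optional stopping gives $\Q(\tau_N<\tau)\le(\log R_0+C)/\log N$. Also $\Q[\tau_N]\le CN$ by \eqref{eq:GR}, so $\Q(\tau_N\ge T)\le C/\log^6T$. Let $\pi$ be the supremum, over initial states with $R_0\le y_0$, of the probability that $\tau_N$ precedes isolation. From such a state, isolation occurs before $R$ exceeds $y_0$ with probability at least $c$. If it does not, $R$ leaves to a value at most $y_0+C$. So $\pi\le(1-c)(C/\log N+\pi)$, i.e.\ $\pi\le C/\log N$. Finally, $\Q(\cN_{0,T})\le\Q(\tau_N<\tau)+\pi+\Q(\tau_N\ge T)$.
\end{proof}

Next we show that a ray soon loses its old neighbors. Let $s^*:=s+s\log^{10}s$. Let $\cD_s$ be the set of rays for which some edge adjacent to $e_{s^*}$ does not descend from $e_s$. Outside $\cD_s$, all edges adjacent to $e_t$ descend from $e_s$, for every $t\ge s^*$.

\begin{lemma}\label{lem:forget}
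If $\eps^2s^*\le1$, then $\Q(\cD_s)\le C/\log^2s$.
\end{lemma}

\begin{proof}
Let $y:=\sqrt s\log s$. By \eqref{eq:ER}, $\Q(X_s>e^y)\le C/\log^2s$. Raising the rate of $u$-steps by $\eps/\log\frac1p$ makes $S$ a multiple of a compensated Poisson process. On a time interval of length at most $\eps^{-2}$, the density of the original law with respect to the new one has bounded second moment. Cauchy--Schwarz and the random walk estimate preceding \eqref{eq:koz} thus give
\[\Q\Big(\inf_{s\le r\le s^*}(S_r-S_s)\ge-2y\Big)\le C\Big(\frac y{\sqrt{s^*-s}}\Big)^{1/2}=\frac C{\log^2s}.\]
Given $\cF_s$ and $S$, the number of edges at $u_r$ which do not descend from $e_s$ has mean $(X_s-1)e^{S_r-S_s}$. Once it is zero, it stays zero. Outside the two events above, this mean is at most $e^{-y}$ for some $r\le s^*$. The same argument applies at $v_r$.
\end{proof}

\subsection{The mass of rays which avoid isolation}\label{ss:quenched}
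For $t\ge s^2$, the \emph{blocks from $s$ to $t$} are given by $t_k:=s^{2^k}$ for $k<n$ and $t_n:=t$, where $n$ is chosen such that $t_{n-1}^2\le t<t_{n-1}^4$. Note that $\sum_k\eta_{t_k}\le C\eta_s$.

The next bound holds simultaneously for all sets $A$. This allows us to apply it to sets defined through $\approx$, which depend on the whole future.

\begin{proposition}\label{prop:quenched}
Fix $\alpha\in(0,1]$. For $s^{1+\alpha}\le t\le T_\eps$ there is a random variable $\Delta_{s,t}\ge0$ with $\E[\Delta_{s,t}]\le C\eta_s$ such that, for all $A\subseteq E_s$,
\begin{equation}\label{eq:quenched}
\log t\cdot\mu(A\cap\cN_{s,t})\le(1+C\eta_s)\log s\cdot\mu(A)+\Delta_{s,t}.
\end{equation}
Here the constants may depend on $\alpha$.
\end{proposition}

\begin{proof}
It suffices to treat $t\le s^4$. The general case follows by iteration over the blocks, since $A\cap\cN_{s,t_k}$ is a subset of $E_{t_k}$.

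Let $s':=s\log s$ and $s'':=(s')^*$. Then $s''\le Cs\log^{11}s$, so $s''\le t/2$ and $\eps^2s''\le1$. Let $\cB$ be the set of rays such that, for every $r\in[s'',t)$, the edge $e_r$ is not isolated \emph{within the graph of descendants of} $e_{s'}$. Then $\cN_{s,t}\subseteq\cB\cup\cD_{s'}$. Apply \eqref{eq:avoid} to this graph at time $s''$. With Jensen's inequality and \eqref{eq:ER},
\[q:=\Q(\cB)\le\frac{\log(Cs'')}{\log(t-s'')}+C\eta_t\le(1+C\eta_s)\frac{\log s}{\log t}.\]
For $e'\in E_{s'}$, the variable $\xi(e'):=\mu(e'\cap\cB)-q\mu(e')$ comes from a centered functional of the descendants of $e'$ which is bounded by $W$ in absolute value. So \eqref{eq:l1} applies to it. For every $A\subseteq E_s$,
\[\mu(A\cap\cN_{s,t})\le q\mu(A)+\sum_{e\in E_s}|\mu(e\cap\cB)-q\mu(e)|+\mu(\cD_{s'}).\]
By \eqref{eq:l1} and Lemma~\ref{lem:forget}, the last two terms have mean at most $C/\log^2s$. Multiply by $\log t\le4\log s$.
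\end{proof}

Taking $A=E_r$, and using a trivial bound if $t\le r^2$, we get
\begin{equation}\label{eq:QN}
\log t\cdot\Q(\cN_{r,t})\le C\log r\qquad(r\le t\le T_\eps).
\end{equation}
Let $\mu^{\rm late}_r(t)$ be the largest mass of a component of $G_t$ which is not contained in $\cN_{r,t}$, or $0$ if there is none.

\begin{lemma}\label{lem:three}
Let $r\le s$ and $s^2\le t\le T_\eps$. Then:
\begin{enumerate}
\item $\log t\cdot\E[\mu^{\rm late}_r(t)]\le C\eta_r$;
\item $\log t\cdot\Q(\cN_{r,t})\ge(1-C\eta_s)\log s\cdot\Q(\cN_{r,s})-C\eta_s$;
\item $\log t\cdot\Q(\cN_{r,t}\setminus\cH_{s,t})\le C\eta_s\log r$, if $s$ and $t$ are integers.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:quenched} with $\alpha=1$, and also trivially for $s=t$, with $\Delta_{t,t}:=0$.

1. Take the blocks from $r$ to $t$. For a component $\cC\not\subseteq\cN_{r,t}$, let $k$ be maximal with $\cC\not\subseteq\cN_{t_k,t_{k+1}}$. By \eqref{eq:dich}, $\cC\subseteq e\cap\cN_{t_{k+1},t}$ for a single edge $e\in E_{t_k}$. So \eqref{eq:quenched} gives
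\[\log t\cdot\mu^{\rm late}_r(t)\le\sum_k\Big(C\log t_{k+1}\cdot\max_{e\in E_{t_k}}\mu(e)+\Delta_{t_{k+1},t}\Big).\]
Take expectations and use \eqref{eq:mum}.

2. Take the blocks from $s$ to $t$. By \eqref{eq:small} and \eqref{eq:ER}, we have $t_k/\log^4t_k\le R_{t_k}\le t_{k+1}$ up to probability $C/\log^2t_k$. The Markov property at $t_k$ and the lower bound in \eqref{eq:avoid} with $T=t_{k+1}$ give
\[\log t_{k+1}\cdot\Q(\cN_{r,t_{k+1}})\ge(1-C\eta_{t_k})\log t_k\cdot\Q(\cN_{r,t_k})-C/\log t_k.\]
Iterate this inequality.

3. Take the same blocks, and let $A_k:=\cN_{r,t_{k+1}}\setminus\cH_{t_k,t_{k+1}}\subseteq E_{t_{k+1}}$ and $D:=\exp(\log^2t_k)$. Let $j$ be the first integer in $[t_k,t_{k+1}]$ with $M_j<D$. We split $A_k$ into three parts.
\begin{itemize}
\item[--] There is no such $j$. By \eqref{eq:ladder}, this part has probability at most $Ct_k^4D^{-c}$.
\item[--] $j\le t_{k+1}-t_k^{1/4}$. Then $\log R_j\le C\log\log t_k$, and the ray avoids isolation for a further time $t_k^{1/4}$. By \eqref{eq:avoid}, this part has probability at most $C\eta_{t_k}\Q(\cN_{r,t_k})$.
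\item[--] $j>t_{k+1}-t_k^{1/4}$. By \eqref{eq:small} and a union bound, this part has probability at most $Ct_k^{-1/4}\log^2t_k$.
\end{itemize}
With \eqref{eq:QN}, we find $\log t_{k+1}\cdot\Q(A_k)\le C\eta_{t_k}\log r$. Now $\cN_{r,t}\setminus\cH_{s,t}$ is the union of the sets $A_k\cap\cN_{t_{k+1},t}$. Apply \eqref{eq:quenched} to each of them, take expectations and sum.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{ss:T2}

\emph{Step 1: Reduction to a fixed time.} Let $r\le s$ and $t$ be integers with $t':=t\wedge T_\eps\ge s^2$. For $e\in\cN_{r,s}\subseteq E_s$, put
\[x_e:=\log t'\cdot\mu(e\cap\cN_{s,t'})-\log s\cdot\mu(e).\]
Applying \eqref{eq:quenched} to $A=\{e:x_e>0\}$ and using \eqref{eq:QN}, we get $\E[\sum_ex_e^+]\le C\eta_s\log r$. By Lemma~\ref{lem:three}.2, $\E[\sum_ex_e]\ge-C\eta_s\log r$. Together with Lemma~\ref{lem:three}.3, and \eqref{eq:after} if $t>t'$, this shows
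\begin{equation}\label{eq:err}
\E\Big[\sum_e|x_e|+\log t'\cdot\mu(\cN_{r,t'}\setminus\cH_{s,t})\Big]\le C\eta_s\log r.
\end{equation}
For a component $\cC$ of $G_t$, possibly a single vertex, let
\[K_\cC:=\{e\in\cN_{r,s}:h(e)\text{ is a vertex of }\cC\}\subseteq E_s.\]
These sets partition $\cN_{r,s}$. Let $Z_i^{r,s}(t)$ be the $i$th largest of the numbers $\log s\cdot\mu(K_\cC)$. The sets $\cC\cap\cN_{r,t'}$ and $K_\cC\cap\cN_{s,t'}$ agree on $\cH_{s,t}$. Also $\mu(\cC\setminus\cN_{r,t'})\le\mu_r^{\rm late}(t')$. Since ranking is a contraction for the supremum norm, \eqref{eq:err} and Lemma~\ref{lem:three}.1 give
\begin{equation}\label{eq:approx}
\E\big[\sup_i|\log t'\cdot\mu_i(t)-Z_i^{r,s}(t)|\big]\le C(\eta_r+\eta_s\log r).
\end{equation}
The partition $(K_\cC)$ is eventually constant in $t$. By Fatou's lemma, \eqref{eq:approx} thus extends to $t=\infty$ if $\eps>0$.

\medskip\noindent
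\emph{Step 2: Convergence in probability.} Use the coupling of Remark~\ref{rem:model}.2, and let $(t,\eps)\to(\infty,0)$, allowing $\eps=0$. Up to any finite time, the graph process coincides with the critical one once $\eps$ is small enough. The $\mathcal L^2$-bound in Lemma~\ref{lem:edges} is uniform in $\eps$. Hence $W$ and the masses $\mu(e)$, $e\in E_s$, converge in probability to their critical values. Likewise, $\cS$ decreases to the critical survival event.

Consider two vertices $x,y\in V_s$. If $x\approx y$ in the critical process, then $x\approx y$ for all $\eps\ge0$, by monotonicity. If not, they are disconnected at some finite time in the critical process, and therefore also for small $\eps$. So the partition $(K_\cC)$ is eventually the one induced by $\approx$ in the critical process. It follows that $Z_i^{r,s}(t)$ converges in probability.

The right hand side of \eqref{eq:approx} becomes arbitrarily small if we choose first $r$ and then $s$ large. Therefore $\log t'\cdot\mu_i(t)$ is Cauchy in probability, with a finite limit $Z_i$. Taking $\eps=0$ shows that $Z_i$ is a function of the critical process. By monotonicity of $\bar\mu_k$, we need not restrict $t$ to integers. Moreover $\log t'\sim\log(t\wedge\eps^{-2})$. With \eqref{eq:mum} and Lemma~\ref{lem:edges}, we conclude that
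\[\log(t\wedge\eps^{-2})\cdot\Theta_i(t)\longrightarrow\Xi_i:=Z_i/W\]
in probability on the critical survival event. This proves part 2, apart from positivity. From now on, $\eps=0$.

\medskip\noindent
\emph{Step 3: Almost sure convergence.} Fix $i$ and $\alpha\in(0,1]$. For large $s$, let $s_k:=s^{(1+\alpha)^k}$ and $y_k:=\log s_k\cdot\bar\mu_i(s_k)$. By \eqref{eq:dich} and \eqref{eq:quenched},
\[y_{k+1}\le(1+C\eta_{s_k})y_k+\Delta_{s_k,s_{k+1}}+i\log s_{k+1}\cdot\max_{e\in E_{s_k}}\mu(e).\]
The numbers $\eta_{s_k}$ are summable, and so are the expectations of the last two terms. Hence $y_k$ converges almost surely and has an integrable supremum. By Step 2, its limit is $Z_1+\dots+Z_i$. For $t\in[s_k,s_{k+1}]$, monotonicity gives
\[y_{k+1}/(1+\alpha)\le\log t\cdot\bar\mu_i(t)\le(1+\alpha)y_k.\]
Letting $\alpha\downarrow0$, we obtain $\log t\cdot\mu_i(t)\to Z_i$ almost surely, with an integrable supremum. Lemma~\ref{lem:transfer} yields $\log t\cdot\Theta_i(t)\to\Xi_i$ almost surely on $\cS$.

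\medskip\noindent
\emph{Step 4: Positivity.} Start from a single edge. By Lemma~\ref{lem:three}.2 with $s=r$, we can fix $r$ such that $\log t\cdot\Q(\cN_{r,t})\ge1$ for all $t\ge r^2$. By \eqref{eq:err}, we can then fix $s\ge r^2$ such that, for all large integers $t$,
\[\E\big|\log t\cdot\mu(\cN_{r,t}\cap\cH_{s,t})-\log s\cdot\mu(\cN_{r,s})\big|\le\tfrac12.\]
Now $\mu(\cH_{s,t})\le|V_s|\,\mu_1(t)$. If $Z_1=0$ almost surely, Fatou's lemma would give $\log s\cdot\Q(\cN_{r,s})\le\frac12$, a contradiction. Hence $\Pw(Z_1>0)>0$. A single edge can produce $i$ isolated edges in unit time, so also $c_i:=\Pw(Z_i>0)>0$.

For a general initial graph, it follows that $\Pw(Z_i>0\mid\cF_\tau)\ge c_i$ at every stopping time $\tau$ at which there is an isolated edge. By \eqref{eq:QN}, $\mu$-almost every ray is isolated at arbitrarily large times. On $\cS$ we have $\mu\ne0$, so there are arbitrarily large such stopping times. L\'evy's 0-1 law gives $Z_i>0$ almost surely on $\cS$.

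\medskip\noindent
\emph{Step 5: Vertices.} We first show that the function in \eqref{eq:nw} satisfies
\begin{equation}\label{eq:w}
c/\sqrt t\le w(t)\le C/\sqrt t.
\end{equation}
The upper bound is \eqref{eq:small} with $y=0$. By \eqref{eq:small} and \eqref{eq:Alog}, we have $c\sqrt t\le\Q[\log X_t]\le C\int_0^tw$ for large $t$. Since $w$ is non-increasing, $c\sqrt{kt}\le C\sqrt t+Ckt\,w(t)$. A large constant $k$ gives the lower bound.

Let $\Lambda:=\log t$. Choose $s\in[t/\Lambda^{12},t/\Lambda^{12}+1)$ with $t-s\in\N$, and put $s':=s\log s$ and $s'':=(s')^*\le t/2$. For $e\in E_t$, consider the graph of descendants of its ancestor in $G_{s'}$. We mark quantities computed in this graph by a hat. Let $\chi(e):=1_{\{\hat X'_t=0\}}+1_{\{\hat Y'_t=0\}}$, the number of endpoints for which $e$ is the canonical edge in that graph. Define a measure on $E_t$ by
\[\nu(e):=\chi(e)/a_t,\qquad a_t:=2e^{\lambda t}w(t-s').\]

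The weights $\chi$ count a vertex once for each edge of $G_{s'}$ with a descendant incident to it. So $a_t\nu(\cC)\ge|V(\cC)|$ for each component with an edge. The total excess is $\sum_e(1/\hat X_t-1/X_t+1/\hat Y_t-1/Y_t)$, and only edges in $\cD_{s'}$ contribute. Bound $\hat X_t$ and $\hat Y_t$ below by the degrees among the descendants of $e_{s''}$. By \eqref{eq:many}, Lemma~\ref{lem:forget} and \eqref{eq:w},
\begin{equation}\label{eq:excess}
\E\big[\nu(E_t)-|V_t^+|/a_t\big]\le C\,\Q(\cD_{s'})\frac{w(t-s'')}{w(t-s')}\le\frac C{\Lambda^2}.
\end{equation}
For $e'\in E_{s'}$, $a_t\nu(e')$ is the number of non-isolated vertices in the graph of descendants of $e'$. So $\nu(e')$ and $\mu(e')$ have the same conditional mean, and Lemma~\ref{lem:vert} and \eqref{eq:l1} give
\begin{equation}\label{eq:numu}
\E\Big[\sum_{e\in E_s}|\nu(e)-\mu(e)|\Big]\le Ce^{-s}.
\end{equation}
In particular, $|V_t^+|/a_t\to W$ in probability. By \eqref{eq:excess} and Step 2, it remains to prove that
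\begin{equation}\label{eq:goal}
\Lambda\max_\cC|\nu(\cC)-\mu(\cC)|\to0\quad\text{in probability}.
\end{equation}

Fix $r$. Let $\cU\subseteq E_t$ consist of the rays in $\cN_{r,s}$ for which $e_t$ is not connected to $h(e_s)$ in $G_t$. We claim that $\E[\mu(\cU)+\nu(\cU)]=o(1/\Lambda)$. Since $\cU$ is $\cF_t$-measurable, \eqref{eq:many} bounds this expectation by $C\,\Q[1+\chi/w(t);\cU]$. Let $D:=\exp(\Lambda^2)$ and $\tilde t:=t-t/\sqrt\Lambda$, and let $j$ be the first time in $(s+\N_0)\cap[s,t]$ with $M_j<D$. There are three cases.
\begin{itemize}
\item[--] There is no such $j$. As $\cU\cap\cH_{s,t}=\emptyset$, the contribution is at most $CtD^{-c}/w(t)$ by \eqref{eq:ladder}.
\item[--] $j\le\tilde t$. Up to probability $C/\Lambda^2$ we have $s/\Lambda^4\le R_s\le t$. From such a state, isolation within time $2t$ has probability at most $C\eta_t$, by \eqref{eq:avoid}. From a state with $M<D$, isolation within time $t$ has probability at least $\frac12$. Hence $\Q(\cN_{r,s},\,j\le\tilde t)\le C\eta_t\log r/\Lambda$, by \eqref{eq:QN}. Moreover, $\Q[\chi\mid\cF_{\tilde t}]\le2w(t-\tilde t)\le C\Lambda^{1/4}w(t)$. The contribution is $o(1/\Lambda)$.
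\item[--] $j>\tilde t$. Then $\hat X'_j<D$ and $\hat Y'_j<D$. The processes $\hat X'$ and $\hat Y'$ are independent of each other and of $\cF_s$. So the contribution is at most $C\,\Q(\cN_{r,s})$ times the probability that $\hat X'_k<D$ for some $k\in(s+\N_0)\cap(\tilde t,t]$. This probability tends to $0$. Indeed, let $y:=\sqrt t\,\Lambda^{-1/8}$. With probability tending to 1, we have $\hat J_{\tilde t}\ge e^{2y}$ by \eqref{eq:small}, and $S_k-S_{\tilde t}\ge-y$ for all these $k$ by Kolmogorov's inequality. Then $\hat J_k\ge\hat J_{\tilde t}\,e^{S_k-S_{\tilde t}}\ge e^y$. By Lemma~\ref{lem:geo}, the conditional probability given $S$ is at most $2tDe^{-y}\to0$. By \eqref{eq:QN}, the contribution is again $o(1/\Lambda)$.
\end{itemize}
This proves the claim.

Now let $\cC$ be a component of $G_t$. If $\cC\subseteq\cN_{r,s}$, the symmetric difference of $\cC$ and $K_\cC$ lies in $\cU$. Otherwise, $\cC$ descends from a component of $G_s$ of mass at most $\mu_r^{\rm late}(s)$. In both cases,
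\[|\nu(\cC)-\mu(\cC)|\le\sum_{e\in E_s}|\nu(e)-\mu(e)|+\mu(\cU)+\nu(\cU)+\mu^{\rm late}_r(s).\]
By \eqref{eq:numu}, the claim and Lemma~\ref{lem:three}.1, the right hand side has mean at most $(C\eta_r+o(1))/\Lambda$. Letting $r\to\infty$ proves \eqref{eq:goal}, and with it the theorem.\qed

\end{document}
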